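\documentclass{amsart}
\usepackage{amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathbb F}
\newcommand{\PSL}{\mathrm{PSL}}\newcommand{\PSU}{\mathrm{PSU}}\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\PGL}{\mathrm{PGL}}\newcommand{\SL}{\mathrm{SL}}\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}\newcommand{\GL}{\mathrm{GL}}\newcommand{\GU}{\mathrm{GU}}
\newcommand{\Or}{\mathrm O}\newcommand{\POm}{\mathrm P\Omega}
\newcommand{\Alt}{\mathrm{Alt}}\newcommand{\Sym}{\mathrm{Sym}}\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\gen}[1]{\langle #1\rangle}\newcommand{\cl}[1]{\overline{#1}}
\begin{document}

\title{The classification of the almost simple primitive IBIS groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
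A finite permutation group is IBIS when its irredundant bases all have the same length. We determine the almost simple primitive IBIS groups of Lie type, with no restriction on the base size. This finishes the classification of the primitive IBIS groups with non-abelian socle. The answer differs from the conjectured one: it contains $\PSL_3(4)$ of degree $21$ and a further infinite family with socle $\PSL_2(q)$, and it does not contain the simple Ree groups.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a permutation group on a finite set $\Omega$. A sequence of points $(\omega_1,\dots,\omega_\ell)$ is \textit{\textbf{irredundant}} if
$$G>G_{\omega_1}>G_{\omega_1,\omega_2}>\dots>G_{\omega_1,\dots,\omega_\ell},$$
and it is an \textit{\textbf{irredundant base}} if the last group is trivial. The least length of such a base is the \textit{\textbf{base size}} $b(G)$. If no other length occurs, $G$ is called \textit{\textbf{IBIS}}. By a theorem of Cameron and Fon-Der-Flaass~\cite{CF}, this happens exactly when the irredundant bases are the bases of a matroid on $\Omega$.

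Lucchini, Morigi and Moscatiello~\cite{LMM} proved that a primitive IBIS group is affine, almost simple, or $\PSL_2(2^f)\times\PSL_2(2^f)$ in diagonal action. Alternating socles were treated by Lee and Spiga~\cite{LS}, who also conjectured a list of all almost simple examples, and sporadic socles by Lee~\cite{Lee}. For socles of Lie type, Mastrogiacomo and Spiga~\cite{MS} settled the case $b(G)\ge6$ ($b(G)\ge5$ for classical socles) and studied the subspace actions, where they added the groups $\Omega_d^\pm(2^f)$ to the list. Small base size was left open; see also~\cite{DS}. We remove this restriction.

\begin{theorem}\label{main}
Let $G$ be an almost simple primitive group whose socle $T$ is of Lie type and is not isomorphic to an alternating group. Then $G$ is IBIS if and only if, up to permutation isomorphism, it appears in Table~$\ref{tab}$.
\end{theorem}

\begin{table}[ht]
\begin{tabular}{c|c|c|c|l}
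Line&$T$&Degree&$b(G)$&Conditions\\\hline
1&$\PSL_2(q)$&$q+1$&$3$ or $4$&$|G_{0,1,\infty}|$ is $1$ or a prime, respectively\\
2&$\PSL_2(q)$&$q(q-1)/2$&$3$&$q=2^f$; $G=T$, or $f$ prime and $G=\Aut(T)$\\
3&$\PSL_2(q)$&$q(q+1)/2$&$3$&$q=2^f$, $f$ prime, $G=\Aut(T)$\\
4&${}^2B_2(q)$&$q^2+1$&$3$&$G=T$\\
5&$\PSL_3(4)$&$21$&$4$&$G=T$\\
6&$\SL_d(2)$&$2^d-1$&$d$&$G=T$, $d\ge3$\\
7&$\Sp_d(2)$&$2^d-1$&$d$&$G=T$, $d\ge6$\\
8&$\Omega_d^\pm(q)$&$q^{d/2-1}(q^{d/2}\mp1)$&$d-1$&$G=T$, $d\ge4$, $q\ge4$ even,\\
&&&&acting on non-singular $1$-spaces
\end{tabular}
\medskip
\caption{The almost simple primitive IBIS groups of Lie type}\label{tab}
\end{table}

Table~\ref{tab} corrects the list in~\cite[Section~3]{LS} and~\cite[Table~1]{MS} in three places.
\begin{itemize}
\item Line 5 is new to the list. This group is a point stabilizer in $M_{22}$, and it is an exception to~\cite[Lemma~3.2 and Theorem~1.3]{MS}.
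\item Line 1 is larger than the family in~\cite[Example~3.1]{LS}. Let $q$ be odd, let $\delta\in\PGL_2(q)\setminus T$, and let $\psi$ be a field automorphism of order $2s$ with $s$ prime. Then $T\gen{\delta\psi}$ is IBIS. The smallest such group has degree $82$.
\item The groups ${}^2G_2(q)$ of degree $q^3+1$ are not IBIS for $q\ge27$.
\end{itemize}
Because of the first point, we give a new proof for the subspace actions.

\begin{corollary}
A primitive IBIS group with non-abelian socle is one of the following: a group in Table~$\ref{tab}$; a group with alternating socle listed in~\cite[Theorem~1.2]{LS}, or $\PGL_2(9)$ of degree $10$; a Mathieu group in its natural action; or $\PSL_2(2^f)\times\PSL_2(2^f)$ in diagonal action.
\end{corollary}

The groups of base size two have not been classified, so the problem cannot be reduced to a known list of groups with $b(G)\ge3$. We use the matroid instead. It forces a point stabilizer $H$ to satisfy $|G|<|H|^3$ (Lemma~\ref{count}), it bounds $b(G)$ from below by the Lie rank of $H$ (Lemma~\ref{lie}), and when $b(G)=3$ it produces strongly embedded subgroups of $H$ (Lemma~\ref{three}). We make no new computer calculations. The affine case is not addressed.

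\subsection{Standard and non-standard actions}
The \textit{\textbf{subspace actions}} of a classical group are those on totally singular or non-degenerate subspaces of the natural module, on pairs or flags of subspaces, and, in characteristic $2$, on non-singular $1$-spaces or on the quadratic forms polarizing to a symplectic form; see~\cite[Definition~2.1]{Bur07}. An action is \textit{\textbf{standard}} if it is equivalent to a subspace action of some classical group isomorphic to $T$. For maximal subgroups and their Aschbacher classes we follow~\cite{KL,BHR}, and facts on individual small groups are from~\cite{Atlas}.

\begin{theorem}\label{bases}
Let $G$ be as in Theorem~$\ref{main}$, with point stabilizer $H$.
\begin{enumerate}
\item[(a)] \cite{Bur07} If $T$ is classical and the action is non-standard, then $b(G)\le4$, except that $b(G)=5$ for $(G,H)=(\PSU_6(2).2,\PSU_4(3).2^2)$.
\item[(b)] \cite{BLS,Bur18} If $T$ is exceptional and $H$ is not parabolic, then $b(G)\le5$. If also $T$ is $G_2(3)$, $G_2(4)$, $G_2(5)$, ${}^3D_4(2)$ or ${}^2F_4(2)'$, and $H\cap T\ne J_2$, then $b(G)\le3$.
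\item[(c)] \cite[Theorem~2]{Bur21} Let $H$ be soluble. If $T$ is exceptional, then $b(G)\le3$, and $b(G)=2$ unless $H$ is parabolic. If $T\not\cong\PSU_4(2)$ is classical and $H$ is not parabolic, then $b(G)\le3$, and $b(G)=2$ in these cases:
\begin{itemize}
\item $T=\PSL_2(q)$, $q$ is odd, $H\cap T$ is dihedral and $\PGL_2(q)\not\le G$;
\item $H\in\mathcal C_6$ and $T\ne\PSL_2(7)$;
\item $H$ has type $\GL_1^\pm(q^d)$ with $d\ge3$ and $G\ne\PSL_3(3).2$, or $T=\Sp_4(q)$ and $H\cap T=(q^2+1){:}4$.
\end{itemize}
\end{enumerate}
\end{theorem}

\subsection{Structure of the paper}
Theorem~\ref{main} splits into the following cases, each of which excludes the actions equivalent to earlier ones:
\begin{enumerate}
\item\label{c1} $H$ is parabolic;
\item\label{c2} the action is standard (here we include $\Omega_4^-(q)\cong\PSL_2(q^2)$ on non-singular $1$-spaces);
\item\label{c3} $T=\PSL_2(q)$;
\item\label{c4} $T$ is classical and $H\notin\mathcal S$;
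\item\label{c5} $T$ is classical and $H\in\mathcal S$;
\item\label{c6} $T$ is exceptional.
\end{enumerate}
Section~\ref{prel} contains the general lemmas. Sections~\ref{par}--\ref{exc} treat the six cases in order.

\section{Preliminaries}\label{prel}

Throughout, $G$ and $T$ are as in Theorem~\ref{main}, and $T$ is defined over $\F_q$ with $q=p^f$. We put $n=|\Omega|$, $b=b(G)$, $H=G_\alpha$ and $H_0=H\cap T$. If $H$ is not parabolic, then $p$ divides $n$ by Tits' lemma~\cite[1.6]{Sei}. A sequence that is irredundant for a subgroup of $G$ is irredundant for $G$.

Call $(S,\beta,\gamma)$ a \textit{\textbf{bad triple}} if $S$ is the pointwise stabilizer of a subset of $\Omega$ and $S_\beta<S_\gamma<S$. The following is a special case of~\cite[Lemma~2.1]{MS}.

\begin{lemma}\label{bad}
A permutation group with a bad triple is not IBIS.
\end{lemma}
\begin{proof}
Take an irredundant sequence with stabilizer $S$. Appending $(\beta)$ or $(\gamma,\beta)$ gives two irredundant sequences with the same stabilizer and different lengths.
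\end{proof}

\emph{For the rest of this section $G$ is IBIS.} Since $G$ is not a Frobenius group, $b\ge3$. The flats of the matroid are the fixed-point sets of the subgroups of $G$. Flats of rank $2$ are \emph{lines} and flats of rank $b-1$ are \emph{hyperplanes}. For $X\le G$, let $\cl X$ be the pointwise stabilizer of $\mathrm{Fix}(X)$, let $\rho(X)$ be the rank of $\mathrm{Fix}(X)$, and put
$$h(X)=b-\rho(X).$$
We write $\cl x$ for $\cl{\gen x}$. We shall use the following facts constantly.
\begin{itemize}
\item If $X\ne1$, then $h(X)\ge1$. If $X\le Y$ and $\cl X\ne\cl Y$, then $h(X)<h(Y)$.
\item $N_G(X)$ normalizes $\cl X$. So if $X\le H$ and $y\in\cl X$, then all $N_G(X)$-conjugates of $y$ lie in $H$.
\end{itemize}

\begin{lemma}\label{rho}
Let $X\le H$.
\begin{enumerate}
\item[(a)] If $N_G(X)\not\le H$, or $X$ is an $r$-group for a prime $r$ dividing $n$, then $\rho(X)\ge2$.
\item[(b)] If $X$ centralizes a quasisimple group $C\not\le H$ with $C\cap H\not\le Z(C)$, then $\rho(X)\ge3$.
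\item[(c)] If $1\ne X\unlhd H$ and no other subgroup of $H$ is isomorphic to $X$, then $X$ fixes only $\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is clear. In (b), $X$ fixes the orbit $\alpha^C$ pointwise. The group induced by $C$ on this orbit is neither regular nor Frobenius, so the orbit contains an irredundant sequence of length $3$. In (c), $X\le H^g$ implies $g\in N_G(X)=H$.
\end{proof}

\begin{lemma}\label{chain}
Let $1\ne X_1\le\dots\le X_m\le L\le H$, with $\gen{N_L(X_i),N_L(X_{i+1})}=L$ for all $i<m$. If $\rho(X_m)\ge2$ and the normal closure of $X_1$ in $L$ fixes only $\alpha$, then $h(X_m)\ge m$. In particular $b\ge m+2$.
\end{lemma}
\begin{proof}
If $\cl{X_i}=\cl{X_{i+1}}$, this group is normalized by $L$ and contains $X_1$. It then fixes only $\alpha$, contrary to $\rho(X_m)\ge2$.
\end{proof}

\begin{lemma}\label{lie}
Assume that $p$ divides $n$. Let $L\le H$ be a group of Lie type in characteristic $p$, generated by its root subgroups, of twisted rank $\ell\ge2$. Suppose that $L'$ is normal in $H$ and that no other subgroup of $H$ is isomorphic to $L'$. Then
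$$b\ge\ell+1+h(Q)\ge\ell+2$$
for the unipotent radical $Q$ of some maximal parabolic subgroup of $L$. Moreover:
\begin{enumerate}
\item[(a)] $b\ge\ell+3$ if $L$ is symplectic or unitary;
\item[(b)] $b\ge5$ if $L$ has type $A_2$ and $H$ swaps its two classes of maximal parabolic subgroups;
\item[(c)] $b\ge5$ if $L$ has type $G_2$ or ${}^3D_4$, and $b\ge6$ if $L$ has type ${}^2F_4$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $X\ne1$ be a $p$-subgroup of $L$. Then $\rho(X)\ge2$, and the normal closure of $X$ in $L$ contains $L'$, which fixes only $\alpha$. So $L$ does not normalize $\cl X$.

For a proper subset $J$ of the simple roots, let $P_J$ be the standard parabolic subgroup and $Q_J=O_p(P_J)$. Then $N_L(\cl{Q_J})=P_{J'}$ for a proper subset $J'\supseteq J$. If $|J|\le\ell-2$ and $j\notin J'$, then $Q_{J\cup\{j\}}\le Q_J$, and the two closures differ because only the first is normalized by $P_{J\cup\{j\}}$. Starting from $J=\emptyset$, we reach the radical $Q$ of a maximal parabolic subgroup $P$ with $h(Q_\emptyset)\ge\ell-1+h(Q)$. Since $\rho(Q_\emptyset)\ge2$, the main inequality follows.

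(a) It suffices to find $1\ne x\in Q$ with $C_L(x)\not\le P$, for then $\cl x\ne\cl Q$ and $h(Q)\ge2$. Let $P$ stabilize the totally singular subspace $W$. If $\dim W\ge2$, take a transvection with centre in $W$. If $W=\gen e$, take a totally singular $2$-space $\gen{e,e'}$ and
$$x\colon v\mapsto v+c(v,e)e'+c(v,e')e,$$
where $c\ne0$ has trace zero in the unitary case. This map commutes with an element of $L$ swapping $e$ and $e'$.

(b) An element of $H$ normalizes $Q_\emptyset$ and swaps the two radicals $Q_1,Q_2$. Since $\cl{Q_1}\ne\cl{Q_2}$, we get $\cl{Q_1\cap Q_2}<\cl{Q_1}<\cl{Q_\emptyset}$.

(c) Let $x,y$ be incident vertices of the generalized hexagon or octagon of $L$, with $x$ the centre of a central elation. Write $L_v^{[i]}$ for the pointwise stabilizer of the ball of radius $i$ about $v$. Apply Lemma~\ref{chain} to
$$L_x^{[3]}\le L_y^{[2]}\le O_p(L_x),\qquad\text{respectively}\qquad L_x^{[4]}\le L_y^{[3]}\le L_x^{[2]}\le O_p(L_y).$$
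The normalizers of these groups are alternately the maximal subgroups $L_x$ and $L_y$.
\end{proof}

\begin{lemma}\label{three}
Suppose $b=3$. Let $r$ be a prime dividing $n$ and $|H|$, and let $P$ be a Sylow $r$-subgroup of $H$. Then $\cl X=\cl P$ whenever $1\ne X\le P$, and $H$ has a strongly $r$-embedded subgroup.
\end{lemma}
\begin{proof}
We have $\rho(P)\ge2$, so $h(P)=1$ and the first claim follows. Hence $M=N_G(\cl P)$ contains $N_G(X)$ whenever $1\ne X\le P$. Now $M\ne G$, and $N_G(P)\not\le H$ because $r$ divides $n$. As $H$ is maximal, $H\not\le M$. So $H\cap M$ is strongly $r$-embedded in $H$.
\end{proof}

For $r=2$ we combine this with Bender's theorem~\cite{Ben}: if $H$ has a strongly embedded subgroup, then its Sylow $2$-subgroups are cyclic or quaternion, or $O^{2'}(H/O(H))$ is $\PSL_2(2^a)$, $\PSU_3(2^a)$ or ${}^2B_2(2^a)$.

\begin{lemma}\label{count}
Let $w$ be the number of subgroups of prime order in $H$. Then $n\le1+w^2$, and hence $|G|<|H|^3$. If $b\ge c$ with $c\in\{4,5\}$, then
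$$n\le1+w\,\bigl(w^{1/(c-2)}+2\bigr).$$
\end{lemma}
\begin{proof}
The pointwise stabilizers of the hyperplanes are non-trivial and pairwise intersect trivially. So at most $w$ hyperplanes contain $\alpha$. A finite geometric lattice has at least as many coatoms as atoms~\cite{Gre}, so at most $w$ lines contain $\alpha$. Thus $n-1\le w(k-1)$, where $k$ is the largest size of a line.

Join two points when their line has $k$ points. This graph is connected by primitivity, and being vertex-transitive it has no cut vertex. We can therefore build flats $F_2\subset F_3\subset\dots\subset F_b$ as follows. Let $F_2$ be a line through $\alpha$. Let $F_j$ be spanned by $F_{j-1}$ and a $k$-point line $L_j$ that meets $F_{j-1}$ in a single point $o_j\ne\alpha$.

Put $\mathcal Y_2=\{\{\alpha\}\}$. Let $\mathcal Y_j$ consist of the flats spanned by $Y$ and $x$, where $Y\in\mathcal Y_{j-1}$, $o_j\notin Y$ and $x\in L_j\setminus\{o_j\}$. Such a flat is a hyperplane of $F_j$ through $\alpha$, and it meets $F_{j-1}$ in $Y$ and $L_j$ in $x$. Two of them with the same $Y$ meet in $Y$.

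Hence $|\mathcal Y_3|=k-1$, and a point other than $\alpha$ lies in at most one member of $\mathcal Y_3$. So $|\mathcal Y_4|\ge(k-1)(k-2)$, and such a point lies in at most $k-1$ members of $\mathcal Y_4$. So $|\mathcal Y_5|\ge(k-1)^2(k-3)$. Each member of $\mathcal Y_j$ is the intersection of $F_j$ with a hyperplane of $\Omega$, whence $w\ge|\mathcal Y_j|$ for $j\le b$. This gives $k-1\le w$, and $k-1\le w^{1/(c-2)}+2$ when $b\ge c$.
\end{proof}

We shall also use that $w<|H|/2$ when $H$ is insoluble and $H\not\cong\Alt(5)$~\cite{BS}.

Suppose now that $H=C_G(\sigma)$ with $\sigma\in\Aut(T)$. As in~\cite[Example~3.9]{LS}, for $g\in T$ the stabilizer of $\alpha$ and $\alpha^g$ is $C_H([\sigma,g])$. So Lemma~\ref{bad} gives
\begin{equation}\label{cent}
C_H(a)=C_H(a')\quad\text{whenever }a=[\sigma,g]\text{ and }1\ne a'=[\sigma,g']\in\gen a.
\end{equation}
If $\sigma$ is an involution, then $a^{2j}=[\sigma,a^j]$, so we may take for $a'$ any non-trivial even power of $a$.

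\begin{lemma}\label{auto}
If $H=C_G(\sigma)$ with $\sigma\in\Aut(T)$, then none of the following holds.
\begin{enumerate}
\item[(a)] $\sigma$ has odd prime order and induces a non-trivial field automorphism on a subgroup $C\cong(\mathrm P)\SL_2(q')$ of $T$.
\item[(b)] $q$ is odd, $\sigma^2=1$, and $\sigma$ acts as an involution of $\PGL_2(q)$ on a subgroup $J\cong\SL_2(q)$ of $T$, with $\sigma\in G$ or $|C_J(\sigma)|>2$.
\item[(c)] $\sigma^2=1$, and $\sigma$ induces a non-trivial field or graph-field automorphism on a subgroup $M\cong(\mathrm P)\SL_3(q)$ of $T$, or a graph-field automorphism on $M=T\in\{\Sp_4(q),G_2(q)\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By~\cite[Lemma~3.1]{GS}, $C\le\gen{\sigma,\sigma^g}$ for some $g\in C$. The two-point stabilizer $X=G_{\alpha,\alpha^g}$ then centralizes $C$. This contradicts Lemma~\ref{rho}(b), as $\rho(X)=2$.

(b) Let $\sigma$ act as $j\in\GL_2(q)$, of trace zero. Choose $j'$ of trace zero with $\det j'=\det j$ and $jj'=-j'j$. Then $j'=j^g$ for some $g\in J$, and $a=[\sigma,g]=j^{-1}j'$ satisfies $a^2=-1$. Both $\sigma$ and $C_J(\sigma)$ centralize $a^2$. But $\sigma$ inverts $a$, and $a$ inverts the cyclic group $C_J(\sigma)$. This contradicts~\eqref{cent}.

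(c) Let $U$ be the standard $\sigma$-invariant Sylow $p$-subgroup of $M$. The group $C_U(\sigma)\le H$ is non-abelian.

Suppose $M=(\mathrm P)\SL_3(q)$ with $q$ odd. Let $y=\mathrm{diag}(\lambda,\lambda^{-2},\lambda)$ with $\lambda$ primitive, and let $z\in Z(U)$ be moved by $\sigma$. Then $a=[\sigma,yz]$ has Jordan decomposition $[\sigma,y][\sigma,z]$. Its semisimple part is non-scalar, since $\lambda^{1\pm\sqrt q}$ has even order. So $C_U(\sigma)$ centralizes $[\sigma,z]$ but not $a$, contrary to~\eqref{cent}.

In the other cases choose a product $g$ of simple root elements, one for each $\sigma$-orbit on the simple roots, such that $a=[\sigma,g]$ is regular unipotent. Then $a$ has order $p^2$, $a^p\in Z(U)$, and $C_U(a)$ is abelian. So $C_U(\sigma)$ centralizes $a^p$ but not $a$, again contrary to~\eqref{cent}.
\end{proof}

\section{Primitive parabolic actions: Case~\eqref{c1}}\label{par}

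\begin{proposition}
If $H$ is parabolic, then $G$ is IBIS exactly in lines $1$ and $4$--$7$ of Table~$\ref{tab}$.
\end{proposition}

\subsection{Groups of rank one}
Let $T=\PSL_2(q)$. Since $G$ is normal in the $3$-transitive group $\mathrm P\Gamma\mathrm L_2(q)$, every three-point stabilizer is conjugate to the group $A=G_{0,1,\infty}$ of field automorphisms in $G$. If $|A|$ is $1$ or a prime, all irredundant bases have length $3$ or $4$, respectively. Otherwise $A$ has on $\F_q$ a regular orbit and a non-trivial non-regular orbit, which gives a bad triple.

Let $T={}^2B_2(q)$ or ${}^2G_2(q)$, so that $b\le3$. The group ${}^2B_2(q)$ is IBIS, because only the identity fixes three points. If $G>{}^2B_2(q)$, a field automorphism fixes three points, and $G$ has an irredundant sequence of length $4$~\cite[Example~3.5]{LS}. In ${}^2G_2(q)$, $q\ge27$, a two-point stabilizer is cyclic of order $q-1$, and its involution is the full stabilizer of a third point. So there is again an irredundant sequence of length $4$.

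Let $T=\PSU_3(q)$. The points are $\infty$ and the pairs $(x,y)$ with $x+x^q+y^{q+1}=0$. The stabilizer $S$ of $\infty$ and $(0,0)$ consists of maps $(x,y)\mapsto(\mu^{q+1}x^\phi,\mu y^\phi)$. Take $\beta=(x,y)$ with $x\notin\F_q$ and $y\ne0$, and $\gamma=(x-x^q,0)$. Then $S_\beta\le S_\gamma$. As $q>2$, the group $S\cap T$ contains a map with $\mu^{q+1}\ne1$, which moves $\gamma$, and a map with $\mu^{q+1}=1\ne\mu$, which fixes $\gamma$ and moves $\beta$. So $(S,\beta,\gamma)$ is bad.

\subsection{Points of projective and polar spaces}

\begin{lemma}\label{proj}
Let $T=\PSL_d(q)$, $d\ge3$, act on $1$-spaces. Then $G$ is IBIS if and only if $q=2$ or $G=\PSL_3(4)$.
\end{lemma}
\begin{proof}
For $q=2$ see~\cite[Example~3.3]{LS}. In $\PSL_3(4)$, the stabilizer of three non-collinear points has order $3$, and the stabilizer of three collinear points fixes their line and is regular off it. So this group is IBIS with $b=4$.

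Let $q>2$ and let $S$ be the stabilizer of $\gen{e_1},\gen{e_2},\gen{e_3}$. For $\beta=\gen{e_1+e_2+e_3}$ and $\gamma=\gen{e_1+e_2}$ we have $S_\beta\le S_\gamma<S$. A diagonal matrix shows that $S_\beta\ne S_\gamma$, unless $T=\PSL_3(4)$ and $G\cap\PGL_3(4)=T$. In that case, if $G\ne T$, then $S\cong\Sym(3)$ has orbits of lengths $3$ and $6$, which gives a bad triple.
\end{proof}

\begin{lemma}\label{polar}
Let $V$ be a classical space of Witt index at least $2$, of dimension $d\ge5$ if it is orthogonal, and not symplectic over $\F_2$. Let $Y$ be a projective group of semisimilarities containing the simple classical group of $V$. On singular points, $Y$ has a bad triple in which $S$ is the stabilizer of a set containing two non-perpendicular points. If $V$ is orthogonal over $\F_2$, then $Y$ also has a bad triple on non-singular points.
\end{lemma}
\begin{proof}
Let $e_1,f_1,e_2,f_2$ be part of a hyperbolic basis. Let $S$ be the stabilizer of $\gen{e_1}$ and $\gen{f_1}$, and put $\beta=\gen{e_1+e_2}$ and $\gamma=\gen{e_2}$. Projection onto $\gen{e_1,f_1}^\perp$ shows that $S_\beta\le S_\gamma<S$. The first inclusion is strict if some element of $Y$ fixes $\gen{f_1}$ and multiplies $e_1$ and $e_2$ by different scalars. A maximal torus contains such an element unless $Y=\Omega_5(3)$ or $V$ is orthogonal over $\F_2$.

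If $Y=\Omega_5(3)$, then $S\cong\Sym(4)$ acts on the $27$ singular points not perpendicular to $f_1$ as on its reflection module over $\F_3$. There is a stabilizer of order $2$ inside one of order $6$.

Let $V$ be orthogonal over $\F_2$. Take a subspace $W$ of codimension $3$ whose radical is spanned by a non-singular vector $v$. It is spanned by its singular vectors, and also by its non-singular ones. Let $S$ be its pointwise stabilizer. The space $W^\perp$ contains an anisotropic plane $P^-$, and a hyperbolic plane $P^+$ whose only non-singular vector $u$ lies in $P^-$. Choose points $\beta$ in $(P^+)^\perp\setminus W$ and $\gamma$ in $(P^-)^\perp\setminus W$ of the required kind. Then
$$S_\beta=Y\cap\Or(P^+)<Y\cap\Or(P^-)=S_\gamma.$$
The product of the reflections in $u$ and $v$ lies in $S\setminus S_\gamma$.
\end{proof}

The excluded group $\Sp_d(2)$ is IBIS~\cite[Example~3.4]{LS}.

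\subsection{The other parabolic subgroups}
Identify $\Omega$ with the simplices of type $J$ in the building of $T$, where $J$ is an orbit of $G$ on the nodes of the diagram.

Suppose $|J|\ge2$. Write $\alpha=\{x,y\}\cup z$, where $z$ is empty or, in the triality case, a third vertex. Choose $x'\ne x$ of the type of $x$, incident with $y$ and $z$. Choose $y'$ of the type of $y$, incident with $x'$ and $z$ but not with $x$. Put $\beta=\{x',y'\}\cup z$ and $\gamma=\{x',y\}\cup z$. An element of $H_\beta$ fixes $z$. It cannot swap the other two types, since $x',y$ are incident and $y',x$ are not. So $H_\beta\le H_\gamma$. The group $O_p(T_y)$ fixes $\alpha$ and $\gamma$ and moves $y'$. Thus $(H,\beta,\gamma)$ is bad.

Now let $J=\{i\}$. If $T={}^2F_4(q)'$, take $\beta$ at distance $4$ from $\alpha$ in the octagon, and let $\gamma$ be the midpoint. Then $H_\beta<H_\gamma$. (For $q=2$, the orbit of $\beta$ under the stabilizer of $\alpha,\gamma$ in ${}^2F_4(2)$ has length $8$, so the Tits group is no exception.)

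In the other cases, identify the vertices of type $i$ in an apartment with the Weyl orbit of the fundamental weight $\lambda$. Let $\Psi$ be the root system of a connected subdiagram containing $i$, and let $\mu$ be the projection of $\lambda$ onto $\Psi^\perp$. Then $\mu$ is dominant. An element of $G$ fixing two non-opposite vertices fixes the midpoint of the geodesic joining them, and so stabilizes the smallest simplex containing that midpoint.

Suppose that $i$ is the second node of a subdiagram $B_m$ or $C_m$ with $m\ge3$, or $D_m$ with $m\ge4$; or node $2,1,8$ of a subdiagram $E_6,E_7,E_8$, respectively; or an end node of $F_4$ or $G_2$. Then $\lambda-\mu=c\theta$ with $c>0$ and $\theta\in\Psi$, and $\theta=\theta_1+\theta_2$ for roots $\theta_1,\theta_2\in\Psi$ of the same length as $\theta$. Take
$$\alpha=\mu+c\theta_1,\qquad\beta=\mu+c\theta_2,\qquad\gamma=\lambda.$$
Since $\alpha+\beta=\lambda+\mu$, the simplex containing the midpoint of $\alpha$ and $\beta$ has $\gamma$ as its vertex of type $i$. So $H_\beta\le H_\gamma$. The root subgroup of $\theta_1$ fixes $\alpha$ and $\gamma$ and moves $\beta$. Thus $(H,\beta,\gamma)$ is bad.

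Suppose next that $i$ is the first node of a subdiagram $D_m$ with $m\ge3$, where $D_3=A_3$. The vertices of type $i$ in the corresponding residue form a quadric $\Delta$ of type $\Or_{2m}^+(q)$. Two non-collinear points of $\Delta$ have midpoint conjugate to $\mu$, so their stabilizer preserves $\Delta$. Hence the bad triple given by Lemma~\ref{polar} for the group induced on $\Delta$ lifts to $G$.

These two paragraphs cover every node except the end nodes of $A_\ell$ and of $B_\ell$, $C_\ell$. By Lemmas~\ref{proj} and~\ref{polar}, only the maximal totally singular subspaces of a polar space of type $B_\ell$ or $C_\ell$ remain. Let $S$ be the stabilizer of two opposite ones, $\alpha$ and $\alpha'$.

If $\ell\ge3$, then $S$ acts on the points $W\oplus(W^\perp\cap\alpha')$, for $W\le\alpha$, as it acts on the subspaces $W$, and it induces at least $\SL_\ell$ on $\alpha$. Transvections show that $(S_{\gen{e_1}},\gen{e_2},\gen{e_1,e_2})$ is bad.

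If $\ell=2$, the action is equivalent to one covered by Lemma~\ref{polar}, unless $T=\PSU_5(q)$. In that case let $\gamma$ be a line meeting $\alpha$ and $\alpha'$. A maximal torus of $S_\gamma\cap T$ moves some line $\beta$ through the point $\alpha\cap\gamma$. Since $\gamma$ is the only line through this point that meets $\alpha'$, the triple $(S,\beta,\gamma)$ is bad. This proves the proposition.

\section{The other subspace actions: Case~\eqref{c2}}\label{sub}

\begin{proposition}
In Case~$\eqref{c2}$, $G$ is IBIS exactly in line $8$ of Table~$\ref{tab}$.
\end{proposition}

Let $V$ be the natural module and $d=\dim V$.

\subsection{Complementary pairs}
Let $T=\PSL_d(q)$ and $\alpha=\{W,U\}$, where $V=W\oplus U$ and $\dim W<d/2$. Obtain $W'$ from $W$ by replacing one basis vector $w$ by $w+u$, with $0\ne u\in U$. Let $U'$ be a complement to $W'$ containing $w$. Put $\beta=\{W',U'\}$ and $\gamma=\{W',U\}$.

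No duality fixes both $\alpha$ and $\beta$, because $W'\cap U=0$ and $U'+W\ne V$. So $H_\beta\le H_\gamma$. A transvection with centre $\gen u$ and axis containing $W+W'$ fixes $\alpha$ and $\gamma$ and moves $\beta$. Thus $(H,\beta,\gamma)$ is bad.

\subsection{Non-degenerate subspaces}
Let $\alpha=W$ with $k=\dim W\le d/2$. When $k=d/2$, the spaces $W$ and $W^\perp$ are not isometric.

Suppose $W$ has a non-zero singular vector. Write $W=W_0\perp A$ and $W^\perp=W_1\perp B$, with $A$ and $B$ hyperbolic planes. Take a singular vector $0\ne e\in A$ and a linear form $\varphi\ne0$ on $B$, and put
$$\beta=W_0\perp\{x+\varphi(x)e:x\in B\},\qquad\gamma=W_0\perp B.$$
The group $H_\beta$ preserves $W_0=\alpha\cap\beta$ and $W_1=\alpha^\perp\cap\beta^\perp$, so it fixes $\gamma$. (If $G$ acts on pairs $\{W,W^\perp\}$, it may swap $W_0$ and $W_1$, and it still fixes $\{\gamma,\gamma^\perp\}$.) An element of $T$ fixing $\alpha$ and $\gamma$ and moving $\gen e$ moves $\beta$. So $(H,\beta,\gamma)$ is bad.

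Suppose $W$ is anisotropic. Here we use the construction of~\cite[Section~5]{MS}. Take mutually orthogonal subspaces $W_1=W,W_2,\dots,W_s$ with isometries $f_i\colon W\to W_i$, where
\begin{itemize}
\item $s=2$ if $q>2$, and $V$ is unitary or $k=2$;
\item $s=3$ if $q=2$, or if $V$ is orthogonal, $k=1$ and $q\ge5$;
\item $s=4$ if $V$ is orthogonal, $k=1$ and $q=3$.
\end{itemize}
We may assume $d\ge8$ when $(k,q)=(2,2)$, by maximality of $H$. We may assume $d\ge6$ when $s=4$, because the two actions of $\Omega_5(3)\cong\PSU_4(2)\cong\Omega_6^-(2)$ on non-singular points are covered by Lemma~\ref{polar}.

In each case there are scalars $c_i$ with $c_1c_s\ne0$ such that $\beta=\{\sum_ic_if_i(w):w\in W\}$ lies in $\Omega$. Let $S=G_{W_1,\dots,W_{s-1}}$ and $\gamma=W_s$. Projection onto $Y=(W_1+\dots+W_{s-1})^\perp$ gives $S_\beta\le S_\gamma$. The group $\SU(Y)$ or $\Omega(Y)$ moves $\gamma$. Finally, $T$ has an element that fixes every $W_i$, is trivial on $W_s$ and is non-trivial on $W_1$; it moves $\beta$. So $(S,\beta,\gamma)$ is bad.

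\subsection{Quadratic forms}
Let $T=\Sp_d(q)$ with $q$ even and $d\ge4$, and let $\alpha$ be the form $Q$. The points are the forms $Q+(\cdot,v)^2$ with $\mathrm{Tr}_{\F_q/\F_2}Q(v)=0$, and $H$ permutes them as it permutes the vectors $v$ (see~\cite[Section~4]{MS}). For $q=2$, Lemma~\ref{polar} applied to $H$ gives a bad triple.

For $q\ge4$, every $1$-space contains a non-zero vector of this kind. Let $W^\perp$ be a hyperbolic plane, and let $S$ be the stabilizer in $H$ of all such vectors in $W$. Its elements fix every $1$-space of $W$, so they are linear, and $S=\Or(W^\perp)$. In $S$, a non-zero singular vector of $W^\perp$ has trivial stabilizer and a non-singular one has a stabilizer of order $2$. This gives a bad triple.

\subsection{Non-singular $1$-spaces}
Let $T=\Omega_d^\pm(q)$ with $q$ even. For $q=2$ use Lemma~\ref{polar}. For $q\ge4$, the group $T$ is IBIS with base size $d-1$~\cite[Proposition~6.2]{MS}. Suppose $G>T$.

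If $\Or_d^\pm(q)\le G$, let $W^\perp$ be a hyperbolic plane and let $S$ be the stabilizer of all points of $\Omega$ in $W$. As $W$ contains an anisotropic plane, $S=\Or(W^\perp)$ as before. Take non-singular vectors $w\in W$ and $u\in W^\perp$, and a singular vector $0\ne e\in W^\perp$. Then $(S,\gen{w+e},\gen u)$ is bad.

Otherwise $G\cap\Or_d^\pm(q)=T$. Let $\lambda$ generate $\F_q^\times$. Choose $v,v'$ with $Q(v)=Q(v')=1$ and $(v,v')=\lambda$, and a singular vector $0\ne e\in v^\perp$. Since $T_v$ is transitive on such vectors $e$, the stabilizer of $\gen v$ and $\gen{v+e}$ covers $G/T$. So
$$(\gen v,\gen{v'})\qquad\text{and}\qquad(\gen v,\gen{v+e},\gen{v+\lambda e})$$
are irredundant. The stabilizer of each sequence is the stabilizer in $T$ of two points. They therefore extend to irredundant bases of lengths $d-1$ and $d$. This proves the proposition.

\section{Groups with socle $\PSL_2(q)$: Case~\eqref{c3}}

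\begin{proposition}
In Case~$\eqref{c3}$, $G$ is IBIS exactly in lines $2$ and $3$ of Table~$\ref{tab}$.
\end{proposition}
\begin{proof}
Subfield subgroups over $\F_{\sqrt q}$ belong to Case~\eqref{c2}, and the other subfield subgroups are excluded by Lemma~\ref{auto}(a). If $H_0$ is $\Alt(4)$ or $\Sym(4)$, Theorem~\ref{bases}(c) leaves only $\PSL_2(7)$ of degree $7$, which belongs to Case~\eqref{c1}.

If $H_0=\Alt(5)$, then $b=2$ unless $q\in\{11,19\}$~\cite{BGS}. For $q=11$, a two-point stabilizer $\Sym(3)$ has orbits of lengths $3$ and $6$. For $q=19$, a two-point stabilizer of order $2$ lies in one of order $10$. Both give bad triples.

So $H_0$ is dihedral, and $b=3$ if $G$ is IBIS. If $q$ is odd, then $\PGL_2(q)\le G$ and $H=C_G(\sigma)$ for an involution $\sigma\in G$, which commutes with a conjugate $\sigma'\neq\sigma$. As $\gen{\sigma,\sigma'}$ fixes two points, $\cl\sigma=\cl{\sigma'}$. This group is normalized by two distinct maximal subgroups, a contradiction.

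Let $q=2^f\ge8$ and $G=T\gen\psi$, with $\psi$ a field automorphism. Note that $G$ is IBIS if all its two-point stabilizers have prime order.

Suppose $\Omega$ is the set of pairs of points of the projective line. Two pairs that meet have stabilizer conjugate to $\gen\psi$, and two disjoint pairs have a stabilizer of order $2$ in $T$. Let $G$ be IBIS. Then $\psi\ne1$. Let $\chi\in\gen\psi$ have prime order. If $\chi$ fixes some $\lambda\ne0,1$, then $\cl\chi$ is the stabilizer of $\{0,\infty\}$ and $\{1,\lambda\}$, and so meets $T$ non-trivially. This is absurd, as $\cl\chi\le\gen\psi$. So $f$ is prime and $G=\Aut(T)$. Conversely, in this case a field automorphism of order $f$ fixes only three projective points, so all two-point stabilizers have order $2$ or $f$.

Suppose finally that $n=q(q-1)/2$. Every two-point stabilizer $K$ meets $T$ in a group $\gen t$ of order $2$~\cite[Example~3.7]{LS}. If $G$ is IBIS, then $K=\cl t$, so $[K,C_T(t)]\le\gen t$. As $C_T(t)\cong(\F_q,+)$ and $q\ge8$, this forces $K\le T$. Hence $G$ is IBIS if and only if no element of $G\setminus T$ fixes two points.

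If $|G:T|$ is even, a Sylow $2$-subgroup of $H$ violates this condition, since $n$ is even. A field automorphism of odd prime order with fixed field $\F_{q_0}$ fixes $q_0(q_0-1)/2$ points. So the condition holds precisely when $G=T$ or $|G:T|=f$ is prime.
\end{proof}

\section{Geometric subgroups and novelties: Case~\eqref{c4}}

\begin{proposition}
In Case~$\eqref{c4}$, $G$ is not IBIS.
\end{proposition}

Assume that $G$ is IBIS, so $b\le4$. Let $V$ be the natural module, of dimension $d\ge3$, with $d\ge7$ if $V$ is orthogonal. The following actions are standard and so do not arise here:
\begin{itemize}
\item all actions of $\PSU_4(2)$;
\item for $d=4$, type $\Sp_4(q)$, $\mathcal C_2$ with two summands, and $\mathcal C_3$ over a quadratic extension;
\item for $\POm_8^+(q)$, the types $\GL_4^\pm(q)$ and $\Sp_2(q)\otimes\Sp_4(q)$.
\end{itemize}

\subsection{The class $\mathcal C_2$}\label{C2}
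If $H$ stabilizes a pair of complementary totally singular subspaces, then Lemma~\ref{lie}, with part (b) when $d=6$, gives $b\ge5$. So let $H$ stabilize $V=V_1\oplus\dots\oplus V_t$, where $\dim V_i=m$ and the sum is orthogonal if there is a form.

\emph{Suppose $m\ge3$, or $m=2$ and $V$ is not orthogonal.} Then $d\ge6$. Let $X=\SL_2(q)$ act on a subspace $\gen{e,f}$ of $V_1$, hyperbolic if there is a form. In the orthogonal case take instead $X=\Omega_3(q)$, with $[V,X]=\gen{e,f,v}\le V_1$.

The group $X$ centralizes a quasisimple group $C$ of type $\SL_{d-2}$, $\SU_{d-2}$, $\Sp_{d-2}$ or $\Omega_{d-3}$, which satisfies Lemma~\ref{rho}(b). So $\rho(X)\ge3$.

Let $Z$ be the Sylow $p$-subgroup of $X$ fixing $e$. Some $g\in C_T(Z)$ fixes $e$ and $v$ and maps $f$ to $f+w+ce$, with $0\ne w\in V_2$. The group $X^g$ is generated by elements $x$ with $\dim[V,x]<m$. If it lay in $H$, it would therefore fix every $V_i$, and $[V,X^g]$ would contain $w$. This is false. So $X\not\le\cl Z$, whence $h(X)\ge2$ and $b\ge5$.

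\emph{Suppose $m=1$ and $V$ is linear or unitary, or $m=2$ and $V$ is orthogonal.} Write $V=V_1\otimes\gen{e_1,\dots,e_t}$. For $3\le j\le t$, choose a non-trivial (pseudo-)reflection, transvection or Siegel transformation $g_j$ with
$$[V,g_j]\le V_1\otimes(e_1+\dots+e_j),$$
commuting with $\Sym(j)$ and trivial on $V_{j+1},\dots,V_t$. The decomposition $\alpha_j=\alpha^{g_j}$ lies in $\Omega$, and shares with $\alpha$ exactly the summands $V_{j+1},\dots,V_t$. So $\alpha_j$ is fixed by $\Alt(j)$ and, if $j<t$, moved by $\Alt(j+1)$.

If $t\ge5$, then $(\alpha,\alpha_5,\alpha_4,\alpha_3)$ is irredundant and fixed by $\Alt(3)$, so $b\ge5$. If $t\le4$, then $H$ is soluble and $b\le3$. For $t=4$, the sequence $(\alpha,\alpha_4,\alpha_3)$ gives $b\ge4$. For $t=3$, maximality gives $q\ge3$ in the unitary case and $q\ge5$ in the linear case, so $g_2$ can be chosen non-monomial as well. Then $(\alpha,\alpha_3,\alpha_2)$ is irredundant and fixed by $-(1\,2)\in T$, so $b\ge4$.

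\emph{Suppose $H$ has type $\Or_1(p)\wr\Sym(d)$.} For later use we allow any $d\ge5$. Let $D\le H_0$ be the group of even sign changes of the orthonormal basis; it has order at least $16$.

For a set $A$ of four coordinates, identify their span with the quaternions. Let $g_A\in T$ be left multiplication by $(-1+i+j+k)/2$ on this span, and the identity on the other coordinates. It normalizes the subgroup $2^{1+4}_+$ of $H_0$ generated by the even sign changes and the double transpositions on $A$. So an element of $D$ fixes $\alpha^{g_A}$ if it changes an even number of signs in $A$. Otherwise it moves the image of the frame, and hence moves $\alpha^{g_A}$.

Choose three sets $A$ whose parity conditions on $D$ are independent. With $\alpha$, the corresponding points form an irredundant sequence of length $4$ with non-trivial stabilizer. So $b\ge5$.

\subsection{The class $\mathcal C_3$}
Let $H$ normalize an extension field $E$ of prime degree $k$, and put $m=d/k$.

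If $m=1$, Theorem~\ref{bases}(c) leaves $G=\PSL_3(3).2$, $H=13{:}6$ and $b=3$. Commuting elements $x,t\in H$ of orders $3$ and $2$ fix $6$ and $8$ points. By parity, $t$ fixes a second point of $\mathrm{Fix}(x)$. This forces $\cl x=\cl t$, a contradiction.

\emph{Suppose $k$ is odd, $m\ge2$ and $V$ is not orthogonal.} Let $W$ be a one-dimensional $E$-subspace, singular if there is a form. Let $W'=W^\perp$, or in the linear case any $E$-hyperplane containing $W$. Let $A\le T$ consist of the elements trivial on $W'$ and on $V/W$. It is the additive group of all, of Hermitian, or of symmetric $k\times k$ matrices, and $Z=A\cap H$ is a root subgroup of order $q^k$.

A Galois automorphism $\phi\in H_0$ of order $k$ makes $A$ and $Z$ into free $\F_q\gen\phi$-modules. So $\phi$ fixes one non-zero element of $A/Z$ and moves another. The orbit $\alpha^A\cong A/Z$ is fixed pointwise by $Z$, so $\rho(Z)\ge3$.

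Fix $1\ne z\in Z$, and use it to identify $A$ with a space of endomorphisms of $W$. Then $Z$ becomes the subfield $\F_{q^k}$ of $E$. The group $C_T(z)$ acts on $A$ by conjugation, through a group containing $\SL_k(q)$, $\SU_k(q)$, or the isometry group of a non-degenerate symmetric bilinear form. None of these normalizes $E$. So $Z\not\le\cl z$, whence $h(Z)\ge2$ and $b\ge5$.

Orthogonal groups with $k$ odd and $m\le4$ have $|H|^3<|G|$, contrary to Lemma~\ref{count}. In the remaining cases Lemma~\ref{lie} gives $b\ge5$, except for the following types.

\emph{Type $\GU_3(q)$ in $\PSp_6(q)$.} Apply Lemma~\ref{auto}(b), with $J$ the symplectic group of a non-degenerate one-dimensional $E$-subspace. Here $|C_J(\sigma)|=q+1$.

\emph{Type $\GL_3(q^2)$ in $\PSL_6(q)$.} By Lemma~\ref{lie} and duality, it suffices to show that $h(Q)\ge2$ for the group $Q$ of $E$-transvections with centre $Ee_1$. Let $z,x\in Q$ add $e_1$ to $e_3$ and to $e_2$, respectively. Let $g$ be an $\F_q$-transvection of $Ee_2$, extended trivially on $Ee_1+Ee_3$. Then $g$ centralizes $z$ and $x^g\notin H$. So $x\notin\cl z$.

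\emph{Type $\Or_4^+(q^2)$ in $\POm_8^+(q)$.} Triality maps this to a subgroup in $\mathcal C_2$.

\emph{Type $\Or_4^-(q^2)$ in $\POm_8^-(q)$.} Let $L=\Omega_4^-(q^2)\cong\PSL_2(q^4)$, and let $W$ be a hyperbolic $E$-plane. Let $X$ be generated by $X_0=\Omega_2^+(q^2)$, acting on $W$, and an $E$-reflection $t\in T$ in a vector of $W$. Then $X$ centralizes $\Omega_4^-(q)$ acting on $W^\perp$, so $\rho(X)\ge3$. The groups $C_L(t)\cong\PGL_2(q^2)$ and $N_L(X_0)$ generate $L$, and $L$ fixes only $\alpha$. So $\cl t\ne\cl{X_0}$, whence $h(X)\ge2$ and $b\ge5$.

\subsection{The classes $\mathcal C_4,\dots,\mathcal C_8$}
Let $H\in\mathcal C_5\cup\mathcal C_8$. Lemma~\ref{lie} gives $b\ge5$ unless $d=3$ or $H$ has type $\Or_4^\pm(q)$. For the types $\Or_3(q)$ and $\Or_4^\pm(q)$, apply Lemma~\ref{auto}(b), where $\sigma$ is a graph automorphism and $J$ acts on a plane that is anisotropic for the quadratic form. The other types with $d=3$ are centralizers of field or graph-field automorphisms, and Lemma~\ref{auto}(a),(c) applies.

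Let $H\in\mathcal C_4\cup\mathcal C_6\cup\mathcal C_7$. Comparing the orders given in~\cite[Chapter~4]{KL} (see also~\cite{AB,YLLC}), the inequality $|G|<|H|^3$ leaves only the following.
\begin{itemize}
\item Type $\Sp_2(q)\otimes\Sp_{d/2}(q)$ with $d\ge12$. Lemma~\ref{lie} gives $b\ge5$.
\item $H\in\mathcal C_6$ and $d=3$. Here $b=2$ by Theorem~\ref{bases}(c).
\item $H\in\mathcal C_6$, and $d=4$ or $T=\POm_8^+(p)$. These actions are equivalent to those of type $\Or_1(p)\wr\Sym(t)$ with $t\in\{5,6,8\}$, treated in Section~\ref{C2}.
\item $T=\PSp_8(3)$ and $H_0=2^6.\Omega_6^-(2)$. Here $n$ is even, so $b\ne3$ by Lemma~\ref{three}. Also $n>3\cdot10^{10}$ and $|H|<4\cdot10^6$, so $b\ne4$ by Lemma~\ref{count}.
\end{itemize}

\subsection{Graph automorphisms of $\Sp_4(2^f)$ and triality}
We go through the further maximal subgroups in~\cite[Tables~8.14 and~8.50]{BHR}.

If $H$ normalizes a maximal torus, then $H$ is soluble and $b\le3$. For $H_0=(q^2+1){:}4$ we have $b=2$. The tori $(q\pm1)^2$ of $\Sp_4(q)$ and $(q^2+1)^2$ of $\POm_8^+(q)$ are excluded by Lemma~\ref{three}, since $n$ is even and $H$ contains a four-group.

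Let $T=\POm_8^+(q)$. The types $G_2(q)$ and $\GL_1(q)\times\GL_3(q)$ give $b\ge5$ by Lemma~\ref{lie}(c),(b). If $H_0=[2^9].\SL_3(2)$, then $H_0$ is the extension of the even sign changes by $\mathrm{AGL}_3(2)$. The last argument of Section~\ref{C2} applies, with the sets $A$ taken to be affine planes.

Finally, let $H$ have type $\GU_1(q)\times\GU_3(q)$. Then $H_0$ contains $X\times\SU_3(q)$, where $X=\Omega_2^-(q)$ centralizes $C=\Omega_6^-(q)\ge\SU_3(q)$. Let $P$ be a Sylow $p$-subgroup of $\SU_3(q)$ and let $Z=Z(P)$. The $C$-conjugates of $Z$ generate $C$, and the $C_C(Z)$-conjugates of $P$ generate a group of order $q^5>|H_0|_p$. Hence
$$1<\cl X<\cl{XZ}<\cl{XP}.$$
Since $p$ divides $|\alpha^C|$, the group $XP$ fixes two points. So $b\ge5$. This proves the proposition.

\section{Almost simple irreducible subgroups: Case~\eqref{c5}}\label{S}

\begin{proposition}
In Case~$\eqref{c5}$, $G$ is not IBIS.
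\end{proposition}
\begin{proof}
Assume that $G$ is IBIS, and let $L$ be the socle of $H$. Burness, Guralnick and Saxl~\cite{BGS} list the groups in this case with $b\ge3$. Lemma~\ref{three} removes the entries in which $b=3$, $n$ is even and $H$ has no strongly embedded subgroup. The remaining pairs $(T,L)$ are among those below. In each case we contradict Theorem~\ref{bases}(a) or Lemma~\ref{auto}.

\emph{$(\Omega_7(q),G_2(q))$, $(\Sp_6(q),G_2(q)')$ and $(\Sp_4(q),{}^2B_2(q))$.} Apply Lemma~\ref{lie}(c) to the first two pairs and Lemma~\ref{auto}(c) to the third.

\emph{$L=\Alt(m)$ with $m\ge9$ and $n$ even.} For $j=1,2,3$, let $X_j$ consist of the even permutations in $\gen{(1\,2),(3\,4),\dots,(2j+1\;\,2j+2)}$. Lemma~\ref{chain} gives $b\ge5$.

\emph{$(\Omega_7(3),\Sp_6(2))$ and $(\POm_8^+(3),\Omega_8^+(2))$.} Here $V$ is the $E_7$ or $E_8$ lattice modulo $3$, and $L$ is the image of the rotation subgroup of the Weyl group. Let $X\cong\Alt(4)$ be the rotation subgroup of an $A_3$ subsystem. It centralizes $\Omega_4^-(3)$ or $\Omega_5(3)$, so $\rho(X)\ge3$. For $x\in X$ of order $3$, the group $N_L(\gen x)$ is maximal in $L$ and does not contain $X$. So $h(X)\ge2$ by Lemma~\ref{chain}, and $b\ge5$.

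\emph{$(\PSU_6(2),\PSU_4(3))$.} The group $H_0$ contains a transvection $t$ with $C_{H_0}(t)=\gen t\times\SU_4(2)$, and $C_T(t)=2^{1+8}{:}\SU_4(2)$. So $t$ fixes the orbit of $\alpha$ under $2^{1+8}$ pointwise, and $\SU_4(2)$ acts on this orbit as on $\F_4^4$. A hyperbolic basis, in the order $e_1,e_2,f_1,f_2$, is irredundant for $\SU_4(2)$. So $\rho(t)\ge5$ and $b\ge6$.

\emph{$(\PSU_3(3),\PSL_2(7))$ and $(\PSL_3(4),\Alt(6))$.} On a suborbit of length $21$ or $45$, the group $L$ acts as on its involutions. This gives a stabilizer chain
$$T>L>D_8>2^2>2>1,$$
so $b\ge5$.

\emph{$(\PSU_4(3),\PSL_3(4))$.} The group $L$ has an orbit of length $56$, so $b\ge6$ by the previous case.

\emph{$(\PSU_3(5),\Alt(m))$ with $m=6,7$.} The group $L$ has an orbit of length $m$, so $b\ge1+(m-2)\ge5$.
\end{proof}

\section{Exceptional groups: Case~\eqref{c6}}\label{exc}

\begin{proposition}
In Case~$\eqref{c6}$, $G$ is not IBIS.
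\end{proposition}
\begin{proof}
Assume that $G$ is IBIS. Then $b\le5$ and $H$ is insoluble by Theorem~\ref{bases}, and $|G|<|H|^3$ by Lemma~\ref{count}. The maximal subgroups with this property are listed in~\cite[Theorem~1.6]{ABD}. We discard the entries for $F_4(2)$ and ${}^2E_6(2)$ that are not maximal by~\cite{Cra}, and we use~\cite{Atlas} for the five small groups in Theorem~\ref{bases}(b). The following possibilities remain; we give the type of $H$.
\begin{enumerate}
\item[(a)] $H$ has a normal subgroup of Lie type in characteristic $p$ that has twisted rank at least $4$, or has type $C_3$, ${}^2A_5$ or ${}^2F_4$.
\item[(b)] A subfield subgroup over $\F_{q^{1/3}}$ with $T\ne{}^2B_2(q)$, or over $\F_{q^{1/2}}$ with $T=G_2(q)$ or ${}^3D_4(q)$; or ${}^2G_2(q)<G_2(q)$; or $G_2(q)<{}^3D_4(q)$.
\item[(c)] $2\times\PSL_2(q)<{}^2G_2(q)$; or, for $q\ge3$, $A_1(q)^2<G_2(q)$ or $A_1(q)A_1(q^3)<{}^3D_4(q)$.
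\item[(d)] $\SL_3^\pm(q).2<G_2(q)$ with $q\ge4$.
\item[(e)] ${}^3D_4(q)$ in $F_4(q)$ or $E_6^\pm(q)$; $\Omega_7(3)<{}^2E_6(2)$; $Fi_{22}$ in ${}^2E_6(2)$ or $E_7(2)$; or $J_2<G_2(4)$.
\item[(f)] $B_2(q)<{}^2F_4(q)$ with $q\ge8$; or $C_2(q^2)$ or $A_1(q)G_2(q)$ in $F_4(q)$.
\item[(g)] ${}^2B_2(q^{1/3})<{}^2B_2(q)$; $A_2^\pm(q)<{}^3D_4(q)$ with $q\ge3$; ${}^2B_2(q)\wr2<{}^2F_4(q)$; $A_2^-(8)<{}^2F_4(8)$; $C_2(q)^2<F_4(q)$; $\PSL_4(3)<F_4(2)$; ${}^3D_4(2)<F_4(3)$; $G_2(2)<G_2(7)$; or $J_1<G_2(11)$.
\item[(h)] Any other subgroup of one of the five small groups.
\end{enumerate}

(a) Lemma~\ref{lie} gives $b\ge6$.

(b) Here $H=C_G(\sigma)$, and Lemma~\ref{auto}(a) or (c) applies. For $G_2(q)<{}^3D_4(q)$, take $C=\SL_2(q^3)$.

(c) In ${}^2G_2(q)$ we have $H=C_G(\sigma)$ with $\sigma\in T$, and all involutions of $T$ are conjugate. Let $a$ be an element of order $q-1$ inverted by $\sigma$, and let $a'$ be the involution in $\gen a$. Both have the form $[\sigma,g]$, and $\sigma\in C_H(a')\setminus C_H(a)$. This contradicts~\eqref{cent}.

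In the other two cases with $q$ odd, $H=C_G(\sigma)$ with $\sigma\in T$. Lemma~\ref{auto}(b) applies to a long root subgroup $\SL_2(q)$ on which $\sigma$ acts non-trivially.

If $q$ is even, $\Omega$ is the class of long root subgroups $\SL_2(q)$. In a subsystem subgroup $M=\SU_3(q)$ these correspond to the non-singular points of the natural module, and any two of them generate $M$. So the stabilizer of two of them normalizes $M$. The bad triple with $s=2$ found in Section~\ref{sub} for groups with socle $\PSU_3(q)$ is therefore bad for $G$.

(d) Up to a graph automorphism, $\Omega$ is the set of subalgebras of the split octonions isomorphic to $\F_q\times\F_q$, or to $\F_{q^2}$, and $G$ acts semilinearly. Take $\alpha=\F_q[x]$ and $\alpha'=\F_q[y]$ generating a subalgebra $A\cong M_2(q)$. Then $S=G_{\alpha,\alpha'}$ preserves $A$ and $A^\perp$.

The stabilizer $T_A$ induces $\PGL_2(q)$ on $A$. The kernel $J\cong\SL_2(q)$ fixes no non-zero vector of $A^\perp$. Conjugation by $xy-yx$ is a non-trivial automorphism of $A$ preserving $\alpha$ and $\alpha'$. As $q\ge4$, it moves some point $\gamma=\F_q[x_1]\le A$ of $\Omega$.

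Let $0\ne x_2\in A^\perp$ have norm zero. Then $\beta=\F_q[x_1+x_2]$ lies in $\Omega$. Projection onto $A$ gives $S_\beta\le S_\gamma$, and $J\le S_\gamma$ moves $\beta$. So $(S,\beta,\gamma)$ is bad.

(e) In each case we show that $b\ge6$.

Let $L={}^3D_4(q)$, and let $X=\SL_3(q)\le L$ be generated by long root subgroups. Its centralizer in $F_4(q)\le T$ is $\SL_3(q)$, which meets $H$ in a soluble group containing a cyclic group of order $q^2+q+1$. So $\rho(X)\ge3$. In the notation of Lemma~\ref{lie}(c), the chain $L_x^{[3]}\le L_y^{[2]}\le X$ gives $h(X)\ge3$.

For $L=\Omega_7(3)$, let $r_1,\dots,r_7$ be the reflections in an orthonormal basis. Apply Lemma~\ref{chain} to the groups $\gen{-r_1,\dots,-r_j}$ with $j=1,2,3,6$. For $L=Fi_{22}$, apply it to the groups generated by one, by two, by a hexad and by all of a basic set of $22$ commuting transpositions. In both cases $n$ is even, and the four normalizers are distinct maximal subgroups of $L$.

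For $J_2<G_2(4)$, there is a two-point stabilizer $\PSU_3(3)$ in $T$ with an orbit of length $36$. By Section~\ref{S}, this orbit contains an irredundant sequence of length $5$ for $\PSU_3(3)$.

(f) Lemma~\ref{lie} gives $b\ge5$. But $n>1+w(w^{1/3}+2)$ for $w\le|H|/2$, contrary to Lemma~\ref{count}.

(g) Comparing orders, and using $w\le|H|/2$ and $|H|\le|H_0||\mathrm{Out}(T)|$, we find that $n>1+w(w^{1/2}+2)$ in all cases except $\PSL_4(3)<F_4(2)$. In that case $n=272957440$, and the character table shows that $\Aut(\PSL_4(3))$ has fewer than $4\cdot10^5$ subgroups of prime order, so the same inequality holds. Thus $b=3$.

Except in the first two cases of (g), $n$ is even and $H$ has no strongly embedded subgroup, contrary to Lemma~\ref{three}. In the first two cases, let $P$ be a Sylow $p$-subgroup of $H_0$, and take $1\ne z\in Z(P)$ and $x\in P\setminus Z(P)$. By Lemma~\ref{three}, $x\in\cl z$, so all $C_T(z)$-conjugates of $x$ lie in $H$.

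In ${}^2B_2(q)$, the group $U=C_T(z)$ is a Sylow $2$-subgroup, and $x$ has $q/2$ conjugates in the coset $xZ(U)$. Only $q^{1/3}$ elements of this coset lie in $H$. In ${}^3D_4(q)$, the element $z$ is a long root element, and the $C_T(z)$-conjugates of $x$ generate $O_p(C_T(z))$, of order $q^9$. Both conclusions are impossible.

(h) Here $b=3$. By inspection, $n$ is even and $H$ has no strongly embedded subgroup, unless $T$ is $G_2(3)$ or $G_2(5)$ and $H_0$ is $G_2(2)$ or $2^3.\SL_3(2)$.

In these cases $H_0$ contains $Q=2_+^{1+4}$, with centre $\gen t$, and $|C_{H_0}(t)|=192$. The group $N_T(Q)\le C_T(t)$ contains $\SL_2(3)\circ\SL_2(3)$, of order $288$, so $\rho(Q)\ge2$. Hence $\cl t=\cl{t'}$ for any other involution $t'\in Q$. This subgroup is normalized by the distinct maximal subgroups $C_T(t)$ and $C_T(t')$ of $T$, a contradiction.
\end{proof}

The six propositions together prove Theorem~\ref{main}.

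\end{document}
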